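\documentclass[11pt]{amsart}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype,enumitem}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{maintheorem}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\Fwd}{Fwd}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\hG}{\widehat G}
\newcommand{\hH}{\widehat H}
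\newcommand{\hT}{\widehat T}
\newcommand{\LG}[1]{{}^{L}#1}
\newcommand{\cD}{\mathcal D}
\newcommand{\cL}{\mathcal L}
\newcommand{\cT}{\mathcal T}

\title[Enhanced supercuspidal parameters: a short proof]{A short proof of
construction and exhaustion for enhanced supercuspidal Langlands parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let \(G\) be a tamely ramified connected reductive group over a
nonarchimedean local field whose residue characteristic is prime to the
order of the absolute Weyl group. Mishra has shown that the cuspidal
rigidly enhanced Langlands parameters of \(G\) are exactly those built
from depth zero along a tower of twisted Levi subgroups with generic
characters. He has also determined when two towers give the same
parameter.

We give a short proof of this theorem in its original generality. All
the characters of the tower are obtained at once, by averaging the
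restriction to wild inertia over a chain of Weyl groups. One calculation
with Tits lifts, made in the dual group and again in the simply connected
group, supplies both the tame \(L\)-embeddings and the rational tower.
The enhanced parameter is then carried to depth zero in a single step.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec:intro}

The supercuspidal representations of Yu \cite{Yu01} are made from a
tower of twisted Levi subgroups, a generic character at each step, and a
depth-zero datum at the bottom. Let \(G\) be a connected reductive group
over a nonarchimedean local field \(F\) of residue characteristic \(p\).
By a theorem of Fintzen \cite{Fin21}, \(G(F)\) has no other supercuspidal
representations when \(G\) splits over a tame extension and
\begin{equation}\label{eq:prime}
 p\nmid|W_{\mathrm{abs}}(G)|.
\end{equation}
These two hypotheses are in force throughout. The characteristic of
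\(F\) is arbitrary.

Mishra \cite{Mis26a} proved the analogous result for Langlands
parameters. His input is an elliptic tower
\(G^0\subsetneq\cdots\subsetneq G^d=G\) with a cuspidal rigidly enhanced
parameter \((\phi_0,\rho_0)\) of depth zero for \(G^0\), called the seed.
A character of \(G^i\) gives a cocycle \(\kappa_i\) with values in
\(Z(\widehat{G^i})^\circ\), and tame \(L\)-embeddings \(\iota_i\) link the
levels. The output is \((\phi,\rho_0)\), where
\begin{equation}\label{eq:recursion}
 \phi_{i+1}=\iota_i(\kappa_i\phi_i)\quad(0\le i<d),\qquad
 \phi=\kappa_d\phi_d.
\end{equation}
The enhancement can be kept because all these parameters have the same
centralizer. The theorem is an input to the local Langlands
correspondence proposed in \cite{Mis26c}. Our purpose is to prove it
briefly. We use no lemma of \cite{Mis26a}, and none of the results of
Dat--Fintzen \cite{DF26} on which that proof rests.

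\subsection{The theorem and its input}

The input just described, together with the data that place the tower in
a given rigid inner form, is a \emph{strict presentation}
(Definition~\ref{def:presentation}). For the restriction
\(\omega:P_F\to\hG\) of a parameter to wild inertia, let \(L_\omega\) be
its centralizer and \(H_\omega\) the quasi-split group dual to it.
Elliptic \(\omega\) are defined in Section~\ref{sec:conventions}. Weil
sections, rational references and reduced seeds are defined in
Section~\ref{sec:classification}. The following is
\cite[Theorem~1]{Mis26a}.

\begin{maintheorem}\label{thm:main}
Let \(G\) be a rigid inner form of a tame quasi-split group \(G^*\)
satisfying \eqref{eq:prime}, with class
\(\zeta_G\in H^1_{\mathrm{rig}}(F,Z\to G^*)\) for a finite central
subgroup \(Z\).
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2.5em]
\item The output of any strict presentation is a cuspidal enhanced
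parameter relevant to \(\zeta_G\). For \(i<d\), the parameter
\(\phi_{i+1}\) is admissible and discrete, and the full centralizer of
its leading wild image in \(\widehat{G^{i+1}}\) is \(\widehat{G^i}\).
\item From any cuspidal enhanced parameter relevant to \(\zeta_G\) one
can construct a strict presentation which has it as output.
\item An elliptic \(\omega\) admits a Weil section and a rational
reference \(j_\omega:H_\omega\to G^*\). For any choice of these, the
\(L\)-embedding given by the section induces a bijection
\[
 \coprod_{\eta\in j_{\omega,*}^{-1}(\zeta_G)}
 \Phi^{+,Z}_{0,\mathrm{cusp}}(H_\omega,\eta)
 \xrightarrow{\ \sim\ }
 \Phi^{+,Z}_{\mathrm{cusp}}(G,\zeta_G)_{[\omega]}
\]
onto the classes whose wild restriction is conjugate to \(\omega\). The
outputs of two strict presentations are conjugate if and only if their
wild restrictions are conjugate to a common \(\omega\) and their reduced
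seeds are \(L_\omega\)-conjugate.
\end{enumerate}
\end{maintheorem}

The three parts are Theorems~\ref{thm:forward}, \ref{thm:exhaustion}
and~\ref{thm:classification}.

\subsection{The reverse construction in closed form}

The substance of the theorem is \textup{(ii)}. In \cite{Mis26a} one
removes the deepest factor of the parameter, realizes the remainder with
its enhancement on an inner form of a smaller group, repeats, and proves
that the process stops. We work with \(\omega\) alone. The centralizers
of the groups \(\omega(I_F^s)\) form a flag of Levi subgroups
\(L_0\subsetneq\cdots\subsetneq L_d=\hG\). Averaging over the Weyl group
of \(L_i\) is an operator \(e_i\) on the \(p\)-power torsion of a maximal
torus, and
\[
 \omega=\frac{e_0\omega}{e_1\omega}\cdot\frac{e_1\omega}{e_2\omega}
 \cdots\frac{e_{d-1}\omega}{e_d\omega}\cdot e_d\omega .
\]
These factors are the wild restrictions of the \(\kappa_i\). Their depths
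and their genericity can be read off from the formula.

The flag must also be realized by \(L\)-embeddings and by \(F\)-groups.
We treat these as the same problem. Tits lifts solve it up to a
\(2\)-cocycle in the \emph{connected} center of a Levi subgroup. On the
dual side this cocycle is a coboundary because the tame Galois group has
no \(H^2\) with values in a complex torus. On the rational side it is a
coboundary because ellipticity makes the torus anisotropic.

Besides standard structure theory and Galois cohomology, we quote the
local Langlands correspondence for tame tori, rigid duality, two
formulas for Tits lifts, and the vanishing of \(H^2\) for anisotropic
tori and of \(H^1\) for simply connected groups. Each is stated where it
is needed.

\subsection{Relation to earlier work}

The statement, the definitions, and the transport of enhancements in a
common cover are Mishra's. Section~\ref{sec:transport} condenses his
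arguments \cite[\S\S3, 11]{Mis26a}; see also \cite{Mis26b}. For
parameters without enhancement, reduction to depth zero at a fixed wild
restriction goes back to Dat--Helm--Kurinczuk--Moss \cite[\S3]{DHKM25}.
Dat and Fintzen \cite[\S2]{DF26} attach to a wild parameter the same flag
and a sequence of generic characters, following Kaletha's Howe
factorization \cite[\S3.6]{Kal19}. Our \(e_i\) is the restriction to a
torus of the central projection of \cite[Lemma~9.1]{Mis26a}.

Several auxiliary facts are known, and we include their short proofs.
Lemma~\ref{lem:centralizer} follows from work of Steinberg \cite{Ste75}.
Lemma~\ref{lem:generic} corresponds to \cite[Lemma~3.6.8]{Kal19},
\cite[Lemma~8.1]{Yu01} and \cite[Lemma~4.4]{Mis26a}, the last of which
also uses averaging. The Tits calculation, and its use together with a
tame form of Tate's vanishing theorem to produce \(L\)-embeddings, is
Kaletha's \cite[Lemma~5.2.8]{Kal19}. Our second use of that calculation
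is modelled on the transfer of elliptic tori \cite[\S10]{Kot86}. It
replaces \cite[Proposition~2.1.5]{DF26}, which also covers non-elliptic
subgroups. The results of \cite{Mis26a} on refactorization and on changes
of reference lie outside Theorem~\ref{thm:main}, and we neither use nor
reprove them.

\section{Conventions and strict presentations}\label{sec:conventions}

The definitions in this section are those of \cite{Mis26a}, with small
changes of notation.

\subsection{Parameters and \texorpdfstring{\(L\)}{L}-embeddings}

Let \(\Gamma=\Gal(F^s/F)\), with Weil, inertia and wild inertia groups
\(W_F\supset I_F\supset P_F\). The upper ramification groups are
\(I_F^r\), so that \(P_F=I_F^{0+}\). The normalized valuation \(\val\)
of \(F\) is extended to \(F^s\). For a connected reductive group \(H\),
let \(\Omega_H\) be the absolute Weyl group, let
\(q_H:H\to D_H=H/H_{\mathrm{der}}\) be the quotient map, and put
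\(\LG H=\hH\rtimes W_F\). The dual of \(D_H\) is \(Z(\hH)^\circ\).

The group \(P_F\) acts on the character lattice of a maximal torus of
\(G\) through \(\Omega_G\), hence trivially. All maximal tori and twisted
Levi subgroups of \(G\) are therefore tame. Inner forms of twisted Levi
subgroups inherit our hypotheses, so whatever is proved below for \(G\)
applies to them.

A \emph{parameter} always means an admissible one. It is a homomorphism
\(\phi:W_F\times\SL_2(\C)\to\LG H\) over \(W_F\), continuous on \(W_F\),
algebraic on \(\SL_2\), and Frobenius-semisimple. The last condition says
that the \(\hH\)-component of \(\phi(w)\) is semisimple for one, or
equivalently every, positive power \(w\) of Frobenius acting trivially on
\(\hH\). The \emph{wild restriction} \(\omega_\phi:P_F\to\hH\) is defined
by \(\phi(u)=(\omega_\phi(u),u)\). Its image is a finite \(p\)-group. As
a function of \(s>0\), the group \(\omega_\phi(I_F^s)\) is decreasing and
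left continuous, equal to \(\omega_\phi(P_F)\) for small \(s\) and
trivial for large \(s\). The \emph{depth} of a parameter, or of a
cocycle, is the least \(r\ge0\) such that its wild restriction kills
\(I_F^{r+}\).

An \emph{\(L\)-embedding} \(J:\LG H\to\LG G\) is a continuous injective
homomorphism over \(W_F\) which identifies the algebraic group \(\hH\)
with a Levi subgroup of \(\hG\). Define \(\omega_J\) by
\(J(1,u)=(\omega_J(u),u)\) for \(u\in P_F\). Then
\begin{equation}\label{eq:wild-product}
 \omega_{J\psi}=\omega_\psi\,\omega_J
\end{equation}
for every parameter \(\psi\) of \(H\). We call \(J\) \emph{tame} if
\(\omega_J=1\). A cocycle \(\kappa:W_F\to Z(\hH)\) gives the
\(L\)-embedding \(m_\kappa(h,w)=(\kappa(w)h,w)\) of \(\LG H\) into itself.

Let \(j:H\to G\) be an \(F\)-embedding onto a twisted Levi subgroup, and
let \(S\subset H\) and \(\hT\subset\hH\) be maximal tori. The duality of
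\(H\) and \(\hH\) gives an \(\Omega_H\)-orbit of isomorphisms
\(X_*(S)\simeq X^*(\hT)\). A Levi inclusion \(\hH\subset\hG\) is
\emph{dual to \(j\)} if these are among the isomorphisms given by the
duality of \(G\) and \(\hG\). An \(L\)-embedding extending such an
inclusion is \emph{compatible with \(j\)}. The embedding \(j\) is
\emph{elliptic} if \(Z(H)^\circ/Z(G)^\circ\) is anisotropic. Since
\(X^*(Z(H)^\circ)_\Q=X_*(Z(\hH)^\circ)_\Q\) as Galois modules, and
likewise for \(G\), this is equivalent to
\begin{equation}\label{eq:elliptic}
 (Z(\hH)^{W_F})^\circ=(Z(\hG)^{W_F})^\circ .
\end{equation}

Let \(\omega\) be the wild restriction of some parameter of \(G\). Put
\(\widetilde\omega(u)=(\omega(u),u)\) and
\[
 L_\omega=Z_{\hG}(\omega(P_F)),\qquad
 \cL_\omega=\{x\in\LG G:\ x\,\widetilde\omega(u)\,x^{-1}
   =\widetilde\omega(\bar xu\bar x^{-1})\text{ for all }u\in P_F\},
\]
where \(\bar x\) is the image of \(x\) in \(W_F\). The group
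\(\cL_\omega\) contains the image of every parameter with wild
restriction \(\omega\). It is an extension of \(W_F\) by \(L_\omega\), so
it gives an outer action of \(W_F\) on \(L_\omega\) and an action on
\(Z(L_\omega)\). We call \(\omega\) \emph{elliptic} if
\((Z(L_\omega)^{W_F})^\circ=(Z(\hG)^{W_F})^\circ\). We say that an
\(L\)-embedding \(J:\LG H\to\LG G\) \emph{carries \(\omega\)} if
\(\omega_J=\omega\) and \(\hH=L_\omega\).

\subsection{Rigid enhancements}

The finite subgroup \(Z\) is central in every twisted Levi subgroup
\(H\). For \(K\subset\hH\), let \(K^+\) be its inverse image in
\(\widehat{H/Z}\). If \(\hH\subset\hG\) is dual to \(j\), then
\(\widehat{H/Z}\) is the inverse image of \(\hH\) in \(\widehat{G/Z}\),
as both groups have the same root datum on \(X_*(S/Z)\). So \(K^+\) is
the same whether it is formed for \(H\) or for \(G\).

For a parameter \(\phi\) of \(H\), let \(Q_\phi\) and \(S_\phi\) be the
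centralizers in \(\hH\) of \(\phi(W_F)\) and of the whole image of
\(\phi\). An \emph{enhancement} is an irreducible representation
\(\rho\) of \(\pi_0(S_\phi^+)\). The parameter is \emph{discrete} if
\(S_\phi^\circ=(Z(\hH)^{W_F})^\circ\). The pair \((\phi,\rho)\) is
\emph{cuspidal} if \(\phi\) is discrete and \(\rho\) defines a cuspidal
local system, in the sense of \cite[Definitions~2.6.1 and~4.4.1]{DS24},
on the unipotent class of \(Q_\phi^+\) given by \(\phi|_{\SL_2}\). All we
need is that this second condition depends only on \(Q_\phi^+\),
\(\phi|_{\SL_2}\) and \(\rho\).

\emph{Rigid duality} (\cite[Corollary~5.4]{Kal16} in characteristic zero,
\cite[Corollary~7.11]{Dil23} otherwise) is a bijection
\(\eta\mapsto\chi_\eta\) from \(H^1_{\mathrm{rig}}(F,Z\to H^*)\) to the
characters of \(\pi_0\bigl((Z(\hH)^{W_F})^+\bigr)\). It is functorial: for
\(j:H^*\to G^*\), the character \(\chi_{j_*\eta}\) is the restriction of
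\(\chi_\eta\) to \((Z(\hG)^{W_F})^+\). The pair \((\phi,\rho)\) is
\emph{relevant to \(\eta\)} if the central subgroup \((Z(\hH)^{W_F})^+\)
acts on \(\rho\) by \(\chi_\eta\). By Schur's lemma, each enhanced
parameter is relevant to exactly one class. We write
\(\Phi^{+,Z}_{\mathrm{cusp}}(H,\eta)\) for the \(\hH\)-conjugacy classes
of cuspidal pairs relevant to \(\eta\), and add a subscript \(0\) for
those of depth zero.

A rigid class is an isomorphism class of rigid torsors, and a torsor
\(\cT\) twists \(H^*\) to an inner form \(H^*_{\cT}\). Twisting \(j\)
gives a twisted Levi embedding \(H^*_{\cT}\to G^*_{j_*\cT}\). Inner
twisting changes neither the centers, nor the quotient tori \(D_H\), nor
the dual inclusion.

\subsection{Generic characters and presentations}

For a tame torus \(D\), the \emph{torus correspondence} is an isomorphism
\(\Hom_{\mathrm{sm}}(D(F),\C^\times)\simeq H^1(W_F,\widehat D)\). It is
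functorial in \(D\), is class field theory for \(\mathbb G_m\), takes
composition with \(N_{E/F}\) to restriction to \(W_E\), and preserves
depth. See \cite{Yu09}, in particular Theorem~7.10.

Fix an additive character \(\Psi\) of \(F\), trivial on
\(\mathfrak p_F\) but not on \(\mathcal O_F\). Let \(H\subset G\) be a
twisted Levi subgroup, \(x\) a point of its building, and
\(\chi=\bar\chi\circ q_H\) for a smooth character \(\bar\chi\) of
\(D_H(F)\). Suppose \(\chi\) has depth \(r>0\) at \(x\). A functional
\(\xi\in\mathfrak h^*(F)_{x,-r}\) \emph{represents} \(\chi\) if
\(\chi=\Psi\circ\xi\) on
\(H(F)_{x,r}/H(F)_{x,r+}\simeq
\mathfrak h(F)_{x,r}/\mathfrak h(F)_{x,r+}\).
The character is \emph{\(G\)-generic of depth \(r\)} if it is represented
by an \(H\)-invariant \(\xi\) with the following properties, for one and
hence every maximal torus \(S\subset H\).
\begin{enumerate}[label=\textup{(GE\arabic*)},leftmargin=4em]
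\item \(\val\xi(h_\alpha)=-r\) for each root \(\alpha\) of \(G\) outside
\(H\), where \(h_\alpha=d\alpha^\vee(1)\).
\item For \(\varpi\in F^s\) of valuation \(r\), the reduction
\(\bar\xi\in X^*(S)\otimes\overline{\mathbb F}_p\) of
\(\varpi\xi|_{\mathfrak s}\) has stabilizer \(\Omega_H\) in \(\Omega_G\).
\end{enumerate}

\begin{definition}[Strict presentation]\label{def:presentation}
Write \(G=G^*_{\cT}\) for a torsor \(\cT\) of class \(\zeta_G\). A
\emph{strict presentation} \(\cD\) consists of an integer \(d\ge0\) and
the following data.
\begin{enumerate}[label=\textup{(P\arabic*)},leftmargin=3em]
\item A \emph{reference tower} of quasi-split groups
\(G_0^*,\dots,G_d^*=G^*\), with proper elliptic twisted Levi embeddings
\(j_i:G_i^*\to G_{i+1}^*\) and tame \(L\)-embeddings \(\iota_i\)
compatible with them.
\item A \emph{relative record}: rigid torsors \(\cT_i\) for
\(Z\to G_i^*\), with \(\cT_d=\cT\), and isomorphisms
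\(j_{i,*}\cT_i\simeq\cT_{i+1}\). They twist the reference tower to an
elliptic tower \(G^0\subsetneq\cdots\subsetneq G^d=G\).
\item Smooth characters \(\bar\chi_i\) of \(D_{G^i}(F)\), for
\(0\le i\le d\), and cocycles \(\kappa_i\) corresponding to them. For
\(i<d\), the character \(\bar\chi_i\circ q_{G^i}\) is \(G^{i+1}\)-generic
of depth \(r_i\), and \(0<r_0<\cdots<r_{d-1}\). There is no condition on
\(\bar\chi_d\).
\item A \emph{seed}: a cuspidal enhanced parameter \((\phi_0,\rho_0)\) of
\(G^0\), of depth zero and relevant to the class of \(\cT_0\).
\end{enumerate}
\end{definition}

The recursion \eqref{eq:recursion} ends at \(\phi=J_{\cD}\phi_0\), where
\begin{equation}\label{eq:JD}
 J_{\cD}=m_{\kappa_d}\circ\iota_{d-1}\circ m_{\kappa_{d-1}}\circ\cdots
 \circ\iota_0\circ m_{\kappa_0}:\LG{G^0}\longrightarrow\LG G .
\end{equation}

\begin{remark}[Other references]
In \cite[\S10.1]{Mis26a} a presentation may also be rewritten in a second
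reference tower. The enhancements at level \(i\) are then relabelled by a
bijection \(T_i\), with \(T_d=1\). The seed enhancement becomes
\(T_0\rho_0\), the transport \(E_i\) from level \(i\) to level \(i+1\)
becomes \(T_{i+1}E_iT_i^{-1}\), and the reduced seed is computed after
undoing \(T_0\). Neither the output nor the reduced seed changes, so it
suffices to treat Definition~\ref{def:presentation}.
\end{remark}

\section{Transport of rigid enhancements}\label{sec:transport}

Everything we need about enhancements, cuspidality and relevance is in
the next two statements. In both, \(J:\LG H\to\LG G\) is an
\(L\)-embedding compatible with an elliptic embedding \(j:H^*\to G^*\).
The case \(j=\mathrm{id}\) is allowed.

\begin{proposition}[Transport along an \(L\)-embedding]\label{prop:transport}
Let \(\psi:W_F\times\SL_2(\C)\to\LG H\) be a homomorphism over \(W_F\),
and put \(\phi=J\psi\). Then \(\psi\) is a parameter if and only if
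\(\phi\) is. Suppose that they are parameters and that
\(Z_{\hG}(\omega_\phi(P_F))\subset\hH\). Then \(Q_\phi=Q_\psi\) and
\(S_\phi=S_\psi\), so \(\phi\) and \(\psi\) have the same enhancements
\(\rho\). Discreteness and cuspidality hold for \((\phi,\rho)\) exactly
when they hold for \((\psi,\rho)\). If \((\psi,\rho)\) is relevant to
\(\eta\), then \((\phi,\rho)\) is relevant to \(j_*\eta\).
\end{proposition}
\begin{proof}
Continuity and algebraicity pass in both directions. Let \(w\) be a
positive power of Frobenius acting trivially on \(\hH\) and \(\hG\), and
write \(J(1,w)=(z,w)\). Then \(z\) centralizes the Levi subgroup \(\hH\),
so it lies in \(Z(\hH)\). If \(\psi(w)=(h,w)\), then \(\phi(w)=(hz,w)\),
and \(h\) is semisimple if and only if \(hz\) is.

By hypothesis \(Q_\phi\subset\hH\). As \(J\) is injective, an element of
\(\hH\) commutes with a value of \(\phi\) if and only if it commutes with
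the corresponding value of \(\psi\). So \(Q_\phi=Q_\psi\) and
\(S_\phi=S_\psi\), and the same holds for their inverse images in the
common cover. Discreteness now agrees by \eqref{eq:elliptic}.
Cuspidality agrees because \(\phi|_{\SL_2}=\psi|_{\SL_2}\). The assertion
on relevance is the functoriality of rigid duality.
\end{proof}

\begin{proposition}[Fixed wild restriction]\label{prop:fixed}
Suppose that \(J\) carries \(\omega\). Then its image is \(\cL_\omega\),
and \((\psi,\rho)\mapsto(J\psi,\rho)\) is a bijection from the cuspidal
pairs for \(H\) of depth zero to the cuspidal pairs for \(G\) with wild
restriction equal to \(\omega\). It induces a bijection
\[
 \coprod_{\eta\in j_*^{-1}(\zeta_G)}\Phi^{+,Z}_{0,\mathrm{cusp}}(H,\eta)
 \xrightarrow{\ \sim\ }\Phi^{+,Z}_{\mathrm{cusp}}(G,\zeta_G)_{[\omega]} .
\]
\end{proposition}
\begin{proof}
In \(\LG H\), the element \((h,w)\) conjugates \((1,u)\) to
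\((1,wuw^{-1})\) for \(u\in P_F\). Applying \(J\) shows that its image
lies in \(\cL_\omega\). The image contains \(L_\omega\) and surjects onto
\(W_F\), so it is all of \(\cL_\omega\). Hence a parameter with wild
restriction \(\omega\) is \(J\psi\) for a unique \(\psi\). By
\eqref{eq:wild-product}, \(J\psi\) has wild restriction \(\omega\)
exactly when \(\psi\) has depth zero. Since \(L_\omega=\hH\),
Proposition~\ref{prop:transport} gives the first bijection.

Each class in the target of the second map has a member with wild
restriction equal to \(\omega\). An element of \(\hG\) conjugating one
such member to another centralizes \(\omega\), so it lies in \(\hH\). It
acts on enhancements through the same lift on both sides. Finally,
\((\psi,\rho)\) is relevant to a unique \(\eta\), and \((J\psi,\rho)\) is
relevant to \(\zeta_G\) if and only if \(j_*\eta=\zeta_G\).
\end{proof}

\section{Genericity and the forward construction}\label{sec:forward}

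We now express genericity as a condition on a centralizer, so that
Proposition~\ref{prop:transport} applies at each stage. Both the
connectedness of that centralizer and condition (GE2) come from the
following observation.

\subsection{Averaging and full centralizers}

\begin{lemma}[Stabilizers]\label{lem:average}
Let \(Y\) be either lattice of a root datum whose Weyl group \(\Omega\)
has order prime to \(p\). Let \(N\) be a \(\Z_{(p)}\)-module, and let
\(\Omega'\subset\Omega\) be the pointwise stabilizer of a subset
\(K\subset Y\otimes N\). Then \(K\subset Y^{\Omega'}\otimes N\), and
\(\Omega'\) is generated by reflections.
\end{lemma}
\begin{proof}
Each \(y\in K\) equals \(|\Omega'|^{-1}\sum_{v\in\Omega'}vy\), which lies
in \(Y^{\Omega'}\otimes N\). So an element of \(\Omega\) that fixes
\(Y^{\Omega'}\) pointwise lies in \(\Omega'\). Thus \(\Omega'\) is the
pointwise stabilizer of a subset of \(Y\otimes\mathbb R\), and such a
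group is generated by reflections \cite[Theorem~1.12]{Hum90}.
\end{proof}

\begin{lemma}[Finite \(p\)-subgroups]\label{lem:centralizer}
Let \(K\) be a finite \(p\)-subgroup of a connected complex reductive
group \(\hG\) whose Weyl group has order prime to \(p\). Then
\(Z_{\hG}(K)\) is a Levi subgroup, in particular connected, and \(K\)
lies in its center.
\end{lemma}
\begin{proof}
Suppose first that \(K\) lies in a maximal torus \(\hT\). Apply
Lemma~\ref{lem:average} with \(Y=X_*(\hT)\) and \(N=\mu_{p^\infty}\). It
shows that \(K\) lies in the subtorus \(A\) with cocharacter lattice
\(Y^{\Omega'}\). By uniqueness in the Bruhat decomposition,
\(Z_{\hG}(K)\) is generated by \(\hT\), lifts of \(\Omega'\), and the
root groups \(U_\alpha\) with \(\alpha(K)=1\). For such a root
\(s_\alpha\in\Omega'\), so \(\alpha\) is trivial on \(A\). All these
generators centralize \(A\). Hence \(Z_{\hG}(K)\) is the Levi subgroup
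\(Z_{\hG}(A)\), and it centralizes and contains \(K\).

It remains to show that \(K\) lies in a torus, which we do by induction
on \(\dim\hG\). This is clear if \(K\) is central. Otherwise its image in
\(\hG_{\mathrm{ad}}\) is a nontrivial \(p\)-group and has a central
element \(z\ne1\). By the toral case, the centralizer of \(z\) in
\(\hG_{\mathrm{ad}}\) is a proper Levi subgroup. Its inverse image is a
proper Levi subgroup of \(\hG\) containing \(K\).
\end{proof}

\begin{lemma}[Genericity on the dual side]\label{lem:generic}
Let \(H\subset G\) be a twisted Levi subgroup, with dual inclusion
\(\hH\subset\hG\). Let \(\bar\chi\) be a smooth character of \(D_H(F)\)
with cocycle \(\kappa\), and let \(r>0\). At any point \(x\), the
character \(\chi=\bar\chi\circ q_H\) is \(G\)-generic of depth \(r\) if
and only if
\begin{equation}\label{eq:cutdown}
 \kappa\text{ has depth }r\qquad\text{and}\qquad
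 Z_{\hG}(\kappa(I_F^r))=\hH .
\end{equation}
\end{lemma}
\begin{proof}
Put \(D=D_H\). Summing cocharacters over \(\Omega_H\) defines an
\(F\)-morphism \(D\to Z(H)^\circ\) whose composite with \(q_H\) is the
\(|\Omega_H|\)-th power. For \(t>0\) this power is bijective on the
pro-\(p\) group \(D(F)_t\). Hence \(q_H\) maps \(H(F)_{x,t}\) onto
\(D(F)_t\). So \(\chi\) has depth \(r\) if and only if \(\bar\chi\) does,
that is, if and only if \(\kappa\) does. Assume this. A functional
representing \(\bar\chi\) pulls back to an \(H\)-invariant functional
representing \(\chi\). Let \(\xi\) be any functional with these two
properties.

Choose a maximal \(F\)-torus \(S\subset H\), with a tame Galois splitting
field \(E\), whose apartment over \(E\) contains \(x\). As \(r\) is a
jump of the filtration of \(D(F)\), it lies in \(\val(E^\times)\). Put
\(E_r=\{y\in E:\val y\ge r\}\). For a root \(\alpha\) of \((G,S)\) we
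have \(\val\xi(h_\alpha)\ge-r\), and
\[
 \chi\bigl(N_{E/F}\,\alpha^\vee(1+y)\bigr)
 =\Psi\bigl(\Tr_{E/F}(y\,\xi(h_\alpha))\bigr)\qquad(y\in E_r).
\]
By tameness, \(\Psi\circ\Tr_{E/F}\) is trivial on \(\mathfrak p_E\) but
not on \(\mathcal O_E\). So the character
\(\chi\circ N_{E/F}\circ\alpha^\vee\) of \(E^\times\) is nontrivial on
\(1+E_r\) exactly when \(\val\xi(h_\alpha)=-r\). This character
corresponds to \(\alpha^\vee\circ\kappa|_{W_E}\), where \(\alpha^\vee\)
is now read as a root of \(\hG\). With \(e\) the ramification index of
\(E/F\), we have \(I_F^r=I_E^{er}\), and reciprocity maps this group onto
\(1+E_r\). Therefore (GE1) holds if and only if no root of \(\hG\)
outside \(\hH\) is trivial on \(\kappa(I_F^r)\). The centralizer of
\(\kappa(I_F^r)\) contains \(\hH\) and is connected by
Lemma~\ref{lem:centralizer}. So (GE1) is equivalent to
\eqref{eq:cutdown}.

Finally, (GE1) implies (GE2). The stabilizer \(\Omega'\) of \(\bar\xi\)
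contains \(\Omega_H\), because \(\xi\) is \(H\)-invariant. By
Lemma~\ref{lem:average} it is generated by reflections \(s_\alpha\), and
\(\bar\xi\in X^*(S)^{\Omega'}\otimes\overline{\mathbb F}_p\). For such a
reflection, \(\alpha^\vee\) vanishes on \(X^*(S)^{\Omega'}\). Thus
\(\bar\xi(h_\alpha)=0\), and \(\alpha\) is a root of \(H\) by (GE1).
\end{proof}

\subsection{Iteration along the tower}

\begin{theorem}[Forward construction]\label{thm:forward}
Let \(\cD\) be a strict presentation. For \(i<d\), the map \(\phi_{i+1}\)
of \eqref{eq:recursion} is a discrete parameter of depth \(r_i\), and
\[
 Z_{\widehat{G^{i+1}}}\bigl(\omega_{\phi_{i+1}}(I_F^{r_i})\bigr)
 =\widehat{G^i},\qquad
 Q_{\phi_{i+1}}=Q_{\phi_i},\qquad S_{\phi_{i+1}}=S_{\phi_i}.
\]
The pair \((\phi_{i+1},\rho_0)\) is cuspidal and relevant to the class of
\(\cT_{i+1}\). The output \(\Fwd(\cD)=(J_{\cD}\phi_0,\rho_0)\) is
cuspidal and relevant to \(\zeta_G\), and \(J_{\cD}\) carries its wild
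restriction \(\omega_{\cD}\).
\end{theorem}
\begin{proof}
By induction \(\phi_i\) has depth less than \(r_i\). Since
\(\omega_{\phi_{i+1}}=\omega_{\phi_i}\kappa_i\) on \(P_F\), the maps
\(\omega_{\phi_{i+1}}\) and \(\kappa_i\) agree on \(I_F^{r_i}\).
Lemma~\ref{lem:generic} gives the depth and the first equality. In
particular the centralizer of \(\omega_{\phi_{i+1}}\) lies in
\(\widehat{G^i}\). Proposition~\ref{prop:transport}, applied to
\(\iota_i\circ m_{\kappa_i}\), gives the other assertions about
\(\phi_{i+1}\). Applied to \(m_{\kappa_d}\), it shows that the output is
cuspidal and relevant.

Since \(\kappa_i\) is central in \(\widehat{G^i}\), the centralizer of
\(\omega_{\phi_{i+1}}\) in \(\widehat{G^{i+1}}\) equals that of
\(\omega_{\phi_i}\) in \(\widehat{G^i}\). The last twist does not change
it either. As \(\omega_{\phi_0}=1\), we get
\(L_{\omega_{\cD}}=\widehat{G^0}\), and
\(\omega_{J_{\cD}}=\omega_{\cD}\) by \eqref{eq:wild-product}.
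\end{proof}

\section{Tame embeddings and rational references}\label{sec:references}

To go backwards we must turn a Levi subgroup of \(\hG\), normalized by a
parameter, into one step \((j_i,\iota_i)\) of a reference tower. The two
embeddings are constructed in the same way.

\subsection{Tits lifts and tame cohomology}

Let \(\mathsf G\) be either \(\hG\) over \(k=\C\), or the simply connected
cover \(G^*_{\mathrm{sc}}\) of \(G^*_{\mathrm{der}}\) over \(k=F^s\). In
both cases \(\Gamma\) acts on \(\mathsf G(k)\) and preserves a pinning,
with positive roots \(R^+=-R^-\) and simple root homomorphisms
\(x_\alpha\). Let \(n(v)\) be the Tits lift of \(v\in\Omega_G\). For
\(a=(v,\gamma)\in\Omega_G\rtimes\Gamma\), put
\(n(a)=(n(v),\gamma)\in\mathsf G(k)\rtimes\Gamma\). We quote two formulas,
valid in every characteristic.
\begin{enumerate}[label=\textup{(T\arabic*)},leftmargin=3em]
\item If \(\alpha\) and \(a\alpha\) are simple roots, then
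\(n(a)x_\alpha(1)n(a)^{-1}=x_{a\alpha}(1)\)
\cite[Proposition~9.3.5]{Spr98}.
\item \(n(a)n(b)n(ab)^{-1}=\lambda(-1)\), where \(\lambda\) is the sum of
the coroots \(\beta^\vee\) for \(\beta\in R^+\cap aR^-\cap abR^+\)
\cite[Lemma~2.1.A]{LS87}.
\end{enumerate}

\begin{lemma}[The Tits cocycle lies in the connected center]\label{lem:tits}
Let \(M\subset\mathsf G\) be the standard Levi subgroup with simple roots
\(\Theta\), and let \(C\) be its largest central torus. If
\(a,b\in\Omega_G\rtimes\Gamma\) preserve \(\Theta\), then \(n(a)\)
preserves the pinning of \(M\), and \(n(a)n(b)n(ab)^{-1}\) is an element
of \(C(k)\) with square \(1\).
\end{lemma}
\begin{proof}
The first assertion is (T1). Let \(U\) be the set of positive roots
outside \(M\). Since \(a\) and \(b\) preserve the positive roots of \(M\),
the set in (T2) contains no root of \(M\), and it equals
\(U\cap(-aU)\cap abU\). The group \(\Omega_M\) preserves \(U\) and is
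normalized by \(a\) and \(b\), so it preserves this set. Hence
\(\lambda\) is fixed by \(\Omega_M\), which means that it is a
cocharacter of \(C\).
\end{proof}

\begin{lemma}[Tame cohomology of a complex torus]\label{lem:tame}
Let \(\Gamma/P_F\) act on a complex torus \(A\) through a finite
quotient, and give its torsion subgroup \(A_{\mathrm{tors}}\) the
discrete topology. Then \(H^2(\Gamma/P_F,A_{\mathrm{tors}})=0\).
Consequently every continuous \(W_F\)-equivariant homomorphism
\(P_F\to A_{\mathrm{tors}}\) extends to a continuous cocycle \(W_F\to A\).
\end{lemma}
\begin{proof}
The group \(\Gamma/P_F\) is an extension of \(\widehat\Z\) by
\(I_F/P_F\simeq\prod_{\ell\ne p}\Z_\ell\). Both have cohomological
dimension \(1\). So \(\Gamma/P_F\) has dimension at most \(2\), and
corestriction from an open subgroup is surjective on \(H^2\) with torsion
coefficients \cite[I, \S3.3]{Ser97}. Replacing \(F\) by a tame extension,
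we are reduced to the coefficients \(\Q/\Z\) with trivial action. By the
Hochschild--Serre spectral sequence,
\[
 H^2(\Gamma/P_F,\Q/\Z)
 =H^1\bigl(\widehat\Z,\Hom(I_F/P_F,\Q/\Z)\bigr).
\]
A generator of \(\widehat\Z\) acts on the divisible group
\(\Hom(I_F/P_F,\Q/\Z)\) as multiplication by the cardinality \(q\) of the
residue field. The right side is the cokernel of \(q-1\), which is zero.

A homomorphism as in the statement is \(\Gamma\)-equivariant, since
\(W_F\) is dense in \(\Gamma\). Now use the exact sequence
\(H^1(\Gamma,A_{\mathrm{tors}})\to\Hom(P_F,A_{\mathrm{tors}})^\Gamma\to
H^2(\Gamma/P_F,A_{\mathrm{tors}})\).
\end{proof}

\subsection{Realization of an elliptic dual Levi subgroup}

Two classical vanishing theorems, valid over every nonarchimedean local
field, enter here. An anisotropic \(F\)-torus \(C\) has \(H^2(F,C)=0\),
by Tate--Nakayama duality \cite[I, Corollary~2.4]{Mil06}. A simply
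connected semisimple \(F\)-group has trivial \(H^1\)
\cite{Kne65}, \cite[4.7]{BT87}.

\begin{proposition}[One step of a reference tower]\label{prop:reference}
Let \(\phi:W_F\to\LG G\) be a continuous homomorphism over \(W_F\). Let
\(L\subset\hG\) be a Levi subgroup that contains \(\omega_\phi(P_F)\) and
is normalized by \(\phi(W_F)\). Assume that
\((Z(L)^{\phi(W_F)})^\circ\subset Z(\hG)\). Then there are a quasi-split
group \(H^*\) with dual group \(L\), an elliptic twisted Levi embedding
\(j:H^*\to G^*\), and a tame \(L\)-embedding \(\iota\) compatible with
\(j\) whose image is \(L\,\phi(W_F)\).
\end{proposition}
\begin{proof}
After conjugation in \(\hG\), we may assume that \(L\) is standard, with
maximal torus \(\hT\) and simple roots \(\Theta\). For \(w\in W_F\), the
elements of \(L\phi(w)\) that normalize \(\hT\) and preserve \(\Theta\)
form one \(\hT\)-coset. Let \(a_w=(v_w,w)\) be its image in
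\(\Omega_G\rtimes W_F\). Then \(w\mapsto a_w\) is a homomorphism. We have
\(v_w=1\) whenever \(\phi(w)\in L\cdot(1,w)\) and \(w\) acts trivially on
\(\hG\). This holds on \(P_F\) and on an open subgroup of \(I_F\). As
\(\Omega_G\) is finite, \(a\) extends to \(\Gamma\), and \(v\) factors
through a finite quotient of \(\Gamma/P_F\).

Let \(M\) be the standard Levi subgroup of \(G^*_{F^s}\) dual to \(L\).
Define \(H^*\) to be the quasi-split group with the based root datum of
\(M\), on which \(\Gamma\) acts through \(a\). In each of the two groups
\(\mathsf G\), Lemma~\ref{lem:tits} shows that
\[
 t(\gamma,\delta)=n(a_\gamma)\,n(a_\delta)\,n(a_{\gamma\delta})^{-1}
\]
is a continuous \(2\)-cocycle with values in \(C(k)\), on which
\(\gamma\) acts by conjugation through \(n(a_\gamma)\). If it is a
coboundary, there is a continuous cochain \(c:\Gamma\to C(k)\) such that
\[
 s(\gamma)=c(\gamma)\,n(a_\gamma)
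\]
is a homomorphism \(\Gamma\to\mathsf G(k)\rtimes\Gamma\). By the same
lemma, \(s(\gamma)\) preserves the pinning of the Levi subgroup, and it
acts on the based root datum through \(a_\gamma\).

\emph{The dual side.} Take \(\mathsf G=\hG\), so that \(C=Z(L)^\circ\).
The cocycle \(t\) factors through \(\Gamma/P_F\) and has torsion values.
By Lemma~\ref{lem:tame}, \(c\) exists and factors through
\(\Gamma/P_F\). Then \(c(1)=1\), so \(s(u)=(1,u)\) for \(u\in P_F\). Thus
\(\iota(l,w)=l\,s(w)\) is a tame \(L\)-embedding of \(\LG{H^*}\). Its
image is \(L\,\phi(W_F)\), because \(s(w)\in L\phi(w)\).

\emph{The rational side.} Take \(\mathsf G=G^*_{\mathrm{sc}}\), with the
Levi subgroup lying over \(M\). The twisted action makes \(C\) an
\(F\)-torus with
\[
 X^*(C)_\Q\simeq X_*(Z(L)^\circ)_\Q\big/X_*(Z(\hG)^\circ)_\Q .
\]
By hypothesis this module has no nonzero invariants. So \(C\) is
anisotropic, \(H^2(F,C)=0\), and \(c\) exists. Write
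\(s(\gamma)=(z_\gamma,\gamma)\). The twisted action
\(\Ad(z_\gamma)\circ\gamma\) on \(M\) preserves the pinning and induces
\(a\), so it descends \(M\) to \(H^*\). Now \(z\) is a \(1\)-cocycle in a
simply connected group, whence \(z_\gamma=g^{-1}\gamma(g)\) for some
\(g\in G^*_{\mathrm{sc}}(F^s)\). For \(m\in M(F^s)\),
\[
 \gamma(gmg^{-1})=g\,\bigl(z_\gamma\gamma(m)z_\gamma^{-1}\bigr)\,g^{-1}.
\]
Hence \(j=\Ad(g)|_M:H^*\to G^*\) is defined over \(F\). Over \(F^s\) it
is conjugate to the inclusion of \(M\), so \(L\subset\hG\) is dual to it.
It is elliptic by \eqref{eq:elliptic}.
\end{proof}

\section{Reverse construction and exhaustion}\label{sec:reverse}

The reference tower and its characters will be built from the wild
restriction. The parameter and its enhancement are needed only at the
end, to choose the seed and the relative record.

\begin{proposition}[Factorization of a wild restriction]\label{prop:factor}
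Let \(\omega\) be elliptic. There are a reference tower as in
\textup{(P1)}, numbers \(0<r_0<\cdots<r_{d-1}\), and cocycles
\(\kappa_i:W_F\to Z(\widehat{G_i^*})^\circ\) for \(0\le i\le d\), with the
following properties. For \(i<d\), the cocycle \(\kappa_i\) satisfies
\eqref{eq:cutdown} at depth \(r_i\) for
\(\widehat{G_i^*}\subset\widehat{G_{i+1}^*}\). The \(L\)-embedding \(J\)
defined by \eqref{eq:JD} carries \(\omega\).
\end{proposition}
\begin{proof}
Let \(\phi\) be the Weil part of a parameter with wild restriction
\(\omega\).

\emph{The tower.} For \(s>0\), the group \(Z_{\hG}(\omega(I_F^s))\) is a
Levi subgroup by Lemma~\ref{lem:centralizer}. As \(s\) increases it runs
through finitely many values
\(L_\omega=L_0\subsetneq\cdots\subsetneq L_d=\hG\). For \(i<d\), let
\(r_i\) be the largest \(s\) giving \(L_i\), so that
\begin{equation}\label{eq:flag}
 L_i=Z_{\hG}(\omega(I_F^{r_i})),\qquad
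 L_{i+1}=Z_{\hG}(\omega(I_F^{r_i+})).
\end{equation}
Each \(L_i\) is normalized by \(\phi(W_F)\), because \(I_F^s\) is normal
in \(W_F\). It contains \(\omega(P_F)\), which lies in \(Z(L_0)\) by
Lemma~\ref{lem:centralizer}. Also \(Z(L_i)\subset Z(L_0)\), so
\((Z(L_i)^{\phi(W_F)})^\circ\) is central in \(\hG\) by ellipticity.
Apply Proposition~\ref{prop:reference} to \(\phi\) and
\(L_{d-1}\subset L_d\), then to \(\iota_{d-1}^{-1}\phi\) and
\(L_{d-2}\subset L_{d-1}\), and so on. The wild restriction remains
\(\omega\), since the embeddings are tame. We obtain a reference tower
with \(\widehat{G_i^*}=L_i\), in which \(W_F\) acts on \(Z(L_i)\) by
conjugation through \(\phi\).

\emph{The cocycles.} Fix a maximal torus \(\hT\subset L_0\). It contains
\(\omega(P_F)\). Let \(\Omega_i\) be the Weyl group of \((L_i,\hT)\), and
define an endomorphism of \(\hT[p^\infty]\) by
\[
 e_i(t)=\Bigl(\prod_{v\in\Omega_i}v(t)\Bigr)^{1/|\Omega_i|}.
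\]
It takes values in \(Z(L_i)^\circ\), and it fixes the elements that are
central in \(L_i\). Put
\begin{equation}\label{eq:factors}
 \omega_i=(e_i\omega)(e_{i+1}\omega)^{-1}\quad(i<d),\qquad
 \omega_d=e_d\omega .
\end{equation}
These are continuous homomorphisms
\(\omega_i:P_F\to Z(L_i)^\circ[p^\infty]\), and their product is
\(e_0\omega=\omega\).

Given \(w\in W_F\), choose \(x\in L_0\phi(w)\) normalizing \(\hT\). It
acts on \(Z(L_0)\) as \(\phi(w)\) does. It normalizes each \(L_i\), so
its action on \(\hT[p^\infty]\) commutes with each \(e_i\). From
\(\omega(wuw^{-1})=x\,\omega(u)\,x^{-1}\) we conclude that each
\(\omega_i\) is \(W_F\)-equivariant. Lemma~\ref{lem:tame} extends it to a
cocycle \(\kappa_i:W_F\to Z(L_i)^\circ\). Then
\(\omega_J=\prod_i\omega_i=\omega\) and \(\widehat{G_0^*}=L_\omega\), so
\(J\) carries \(\omega\).

\emph{Genericity.} Let \(i<d\), and use \eqref{eq:flag}. On
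\(I_F^{r_i+}\), the values of \(\omega\) are central in \(L_{i+1}\). They
are fixed by \(e_i\) and \(e_{i+1}\), so \(\omega_i\) is trivial there. On
\(I_F^{r_i}\), the values of \(\omega\) are central in \(L_i\), so
\(\omega_i=\omega\,(e_{i+1}\omega)^{-1}\) there. The second factor is
central in \(L_{i+1}\). Therefore
\[
 Z_{L_{i+1}}\bigl(\kappa_i(I_F^{r_i})\bigr)
 =Z_{L_{i+1}}\bigl(\omega(I_F^{r_i})\bigr)=L_i .
\]
As \(L_i\ne L_{i+1}\), the cocycle \(\kappa_i\) is nontrivial on
\(I_F^{r_i}\), and its depth is exactly \(r_i\).
\end{proof}

\begin{theorem}[Exhaustion]\label{thm:exhaustion}
Let \((\phi,\rho)\) be a cuspidal enhanced parameter of \(G\) relevant to
\(\zeta_G\). Then \(\omega_\phi\) is elliptic, and
\((\phi,\rho)=\Fwd(\cD)\) for a strict presentation \(\cD\).
\end{theorem}
\begin{proof}
Put \(\omega=\omega_\phi\). The image of \(\SL_2\) lies in \(L_\omega\),
so \(Z(L_\omega)^{W_F}\) centralizes \(\phi\). Since \(\phi\) is
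discrete, \(\omega\) is elliptic. Take the reference tower, the cocycles
and the embedding \(J\) of Proposition~\ref{prop:factor}. This embedding
is compatible with the elliptic embedding \(j=j_{d-1}\cdots j_0\). By
Proposition~\ref{prop:fixed}, \(\phi=J\phi_0\), where \((\phi_0,\rho)\)
is cuspidal of depth zero and relevant to a class \(\eta\) with
\(j_*\eta=\zeta_G\). This is the seed.

Choose a torsor \(\cT_i\) representing the image of \(\eta\) at each
level, with \(\cT_d=\cT\). The torsors \(j_{i,*}\cT_i\) and \(\cT_{i+1}\)
have the same class, and a choice of isomorphisms between them is a
relative record. It gives an elliptic tower \((G^i)\) in \(G\) with the
same quotient tori and dual inclusions as the reference tower. Let
\(\bar\chi_i\) be the character of \(D_{G^i}(F)\) corresponding to
\(\kappa_i\). Lemma~\ref{lem:generic}, applied to \(G^i\subset G^{i+1}\),
gives (P3). The resulting presentation has \(J_{\cD}=J\), so its output
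is \((\phi,\rho)\).
\end{proof}

\section{Classification by wild restriction and reduced seed}
\label{sec:classification}

Let \(\omega\) be elliptic. The group \(L_\omega\) is a Levi subgroup by
Lemma~\ref{lem:centralizer}, and \(H_\omega\) is the quasi-split group
given by the outer action of \(W_F\) on it. A \emph{Weil section} is a
continuous homomorphic section \(\sigma_\omega:W_F\to\cL_\omega\) that
extends \(\widetilde\omega\) and preserves a pinning of \(L_\omega\). It
defines an \(L\)-embedding
\[
 J_\omega:\LG{H_\omega}\longrightarrow\LG G,\qquad
 (h,w)\longmapsto h\,\sigma_\omega(w),
\]
which carries \(\omega\). A \emph{rational reference} is a twisted Levi
embedding \(j_\omega:H_\omega\to G^*\) to which \(L_\omega\subset\hG\) is
dual. It is elliptic by \eqref{eq:elliptic}. Both objects exist: in
Proposition~\ref{prop:factor}, the image of \(J\) is \(\cL_\omega\), so
we may take \(H_\omega=G_0^*\), \(\sigma_\omega(w)=J(1,w)\) and
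\(j_\omega=j_{d-1}\cdots j_0\). Fix a representative \(\omega\) of each
elliptic class, with any choice of \(\sigma_\omega\) and \(j_\omega\).

For a strict presentation \(\cD\), the wild restriction \(\omega_{\cD}\)
is elliptic by Theorems~\ref{thm:forward} and~\ref{thm:exhaustion}.
Choose \(g\in\hG\) conjugating it to its representative \(\omega\). Both
\(\Ad(g)\circ J_{\cD}\) and \(J_\omega\) carry \(\omega\), so both have
image \(\cL_\omega\) by Proposition~\ref{prop:fixed}. This gives an
isomorphism
\[
 B_{\cD}=J_\omega^{-1}\circ\Ad(g)\circ J_{\cD}:
 \LG{G^0}\xrightarrow{\ \sim\ }\LG{H_\omega}.
\]
The \emph{reduced seed} of \(\cD\) is the pair
\(\bigl(B_{\cD}\phi_0,\ \rho_0\circ\Ad(g)^{-1}\bigr)\).

\begin{theorem}[Classification and fibers]\label{thm:classification}
The map \((\psi,\rho)\mapsto(J_\omega\psi,\rho)\) induces the bijection
of Theorem~\ref{thm:main}\textup{(iii)}. If \(\omega_{\cD}\) is conjugate
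to \(\omega\), this bijection sends the class of the reduced seed of
\(\cD\) to the class of \(\Fwd(\cD)\). Hence two strict presentations
have conjugate outputs if and only if their wild restrictions are
conjugate and their reduced seeds are \(L_\omega\)-conjugate.
\end{theorem}
\begin{proof}
The bijection is Proposition~\ref{prop:fixed} for \(J_\omega\) and
\(j_\omega\). By construction \(J_\omega\) sends the reduced seed to the
conjugate of \(\Fwd(\cD)\) by \(g\), which is a cuspidal pair with wild
restriction \(\omega\). By the same proposition, the reduced seed is
cuspidal of depth zero, and its class is the unique preimage of the class
of \(\Fwd(\cD)\). In particular that class does not depend on \(g\).
Conjugate outputs have conjugate wild restrictions, so the last assertion
follows from the injectivity of the bijection.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

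\end{document}
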